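# Shortcuts to Adiabaticity from Born-Oppenheimer Data to All Orders in the Mass Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counterdiabatic Born-Oppenheimer dynamics (CBOD) builds shortcuts to adiabaticity for slow and fast particles from the two subsystems. It has no error bound, and it loses accuracy under fast driving. We construct a hierarchy of CBOD protocols that needs only the clamped fast problem along the equilibrium path. We prove that its $N$th member prepares the exact ground state with infidelity at most $C_N(m_F/m_S)^{(N+1)/2}$, uniformly over all durations $T>0$. A second hierarchy uses a single scalar potential on the slow coordinates. It reaches any power of the mass ratio in times far shorter than a slow oscillation. The results allow anharmonic potentials in any dimension, fermions and Coulomb singularities.

## I. Introduction

Shortcuts to adiabaticity (STA) reproduce the outcome of a slow quantum process in a short time [1]. Counterdiabatic driving (CD) does this exactly [2–4], and for nodeless states the auxiliary term can be traded for a scalar potential [5–7]. Both constructions take an eigenstate of the full system as input, and for a complex system this is rarely available.

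Approximate schemes avoid that input. Variational CD [8] has been followed by polynomial expansions with proven accuracy [9,10], by localized expansions [11], and by superadiabatic constructions for gapped lattices [12]. These guarantees rely on a finite bandwidth or on lattice locality, and they deteriorate as the gap closes. A system of heavy and light particles is a difficult case for them. Its Hamiltonian is unbounded, and its gap vanishes as $(m_F/m_S)^{1/2}$, where $m_F$ and $m_S$ are the light and heavy masses. Exact shortcuts are known for special cases, such as coupled oscillators [13,14].

Duncan and del Campo proposed to use the separation of scales itself [15]. Their method, CBOD, computes one CD term for each subsystem within the Born-Oppenheimer approximation (BOA) [16] and applies both to the exact system. They tested it numerically on two oscillators and noted that it does not remain valid for arbitrarily fast ramps. The BOA has rigorous expansions to all orders, both static [17,18] and dynamical [19,20], but these describe a given Hamiltonian and do not supply controls. We know of no error bound for CBOD, or of a systematic way to improve it.

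In this paper we provide both, and we remove the restriction on the speed. Sections II and III set up the BOA and the driving. Section IV constructs the protocols, proves the error bounds, and shows which controls are necessary. Section V treats the coupled oscillators of Ref. [15], for which the original protocol has an error floor of order $(m_F/m_S)^{1/2}$. Section VI treats Coulomb systems.

## II. Born-Oppenheimer method

### A. Setting

We set $\hbar=m_F=1$, so that the fast time scale is of order one, and write
$$\epsilon=(m_F/m_S)^{1/4},\qquad \eta=1/T,\qquad s=t/T\in[0,1].$$
Primes denote derivatives in $s$. The system Hamiltonian is
$$H_0(s)=-\frac{\epsilon^4}{2}\Delta_X+h(X,s)\tag{1}$$
on $L^2(\mathbb R^d;\mathcal H_F)$. Here $X$ collects the slow coordinates, mass-weighted if necessary. The clamped Hamiltonian $h$ acts on the fast Hilbert space $\mathcal H_F$, contains all potentials, and is independent of $\epsilon$. The ramp is parametrized so that $h$ is constant in $s$ near $s=0$ and $s=1$. We make three assumptions.

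**(A1) Single well.** Let $e(X,s)=\inf\operatorname{spec}h(X,s)$. There are a smooth path $a(s)$ and a constant $c>0$ such that
$$e(X,s)-e_*(s)\ge c\min(|X-a(s)|^2,1),\qquad e_*(s)=e(a(s),s).$$
In a tube $|X-a(s)|\le r$, the value $e$ is a simple eigenvalue with gap at least $\Delta_F>0$.

**(A2) Smoothness up to a change of frame.** On the tube there are unitaries $W(X,s)$, constant in $s$ near the ends, such that $W^{-1}hW$ is self-adjoint on a fixed domain $\mathcal V$. The family $W$ is strongly $C^2$ on $\mathcal V$. The operators $W^{-1}hW$ and $W^{-1}\partial^\alpha W$, for $|\alpha|\le2$, are smooth functions of $(X,s)$ with values in the bounded maps $\mathcal V\to\mathcal H_F$.

**(A3) Regular ramp.** $H_0(s)$ has a fixed domain, on which it is $C^2$ in $s$. For $j=1,2$ we have $\pm\partial_s^jH_0\le C(H_0-e_*+1)$, with $C$ independent of $\epsilon$.

For smooth potentials one takes $W=1$. The freedom in $W$ is needed for Coulomb interactions. We write the Hessian of $e$ at $a(s)$ as $\Omega(s)^2$, with $\Omega>0$. A slow oscillation then takes a time of order $\epsilon^{-2}$.

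### B. Comoving frame

Transport the ground-state projector of $W^{-1}hW$ by Kato's equation [2], first along the path and then radially in $X$. This gives a smooth unitary that preserves $\mathcal V$. After absorbing it into $W$, we may assume that the fast ground state is
$$\phi(X,s)=W(X,s)\phi_0$$
with a fixed unit vector $\phi_0$. Let $P=|\phi_0\rangle\langle\phi_0|$ and $Q=1-P$. Let $A=W^{-1}\nabla_XW$ and $A_s=W^{-1}\partial_sW$.

We write states as $\epsilon^{-d/2}W\xi(y)$, with $y=(X-a)/\epsilon$. In this frame $H_0-e_*$ becomes
$$-\frac{\epsilon^2}{2}\Delta_y-\epsilon^3A\cdot\nabla_y-\frac{\epsilon^4}{2}W^{-1}\Delta_XW+W^{-1}hW-e_*,\tag{2}$$
with coefficients evaluated at $X=a+\epsilon y$. Denote its Taylor series by $L=\sum_k\epsilon^kL_k$. The operators $L_0,L_1,L_2$ commute with $P$, and
$$L_0P=L_1P=0,\qquad L_2P=H_{\rm osc}P,\qquad H_{\rm osc}=-\tfrac12\Delta_y+\tfrac12\,y\cdot\Omega^2y .$$
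The inverse $L_0^{-1}Q$ is the reduced resolvent of the clamped problem at $X=a(s)$. It is smooth in $s$ as a map $\mathcal H_F\to\mathcal V$.

Let $\chi\propto e^{-y\cdot\Omega y/2}$ be the normalized ground state of $H_{\rm osc}$, with energy $E_2=\frac12\operatorname{tr}\Omega$. Then
$$(H_{\rm osc}-E_2)(\chi f)=\chi\,\mathcal Kf,\qquad \mathcal K=-\tfrac12\Delta_y+(\Omega y)\cdot\nabla_y .\tag{3}$$
On polynomials of bounded degree, $\mathcal K$ is a finite matrix. It is symmetric for the weight $\chi^2$, and its kernel consists of the constants. Hence, for a polynomial $u$, the equation $\mathcal Kf=u$ is solvable exactly when $\int\chi^2u\,dy=0$. The polynomial solution with $f(0)=0$ is unique, smooth in $s$, and real if $u$ is real.

Let $\mathcal P(\mathcal V)$ be the space of products of $\chi$ with a polynomial in $y$ whose coefficients are smooth $\mathcal V$-valued functions of $s$. Define $\mathcal P(\mathcal H_F)$ likewise. Each $L_k$ is symmetric and maps $\mathcal P(\mathcal V)$ into $\mathcal P(\mathcal H_F)$.

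### C. Exact ground state

Fix a smooth cutoff $\sigma(X-a)$ that equals one for $|X-a|\le r/4$ and vanishes for $|X-a|\ge r/2$. A superscript $M$ denotes truncation of a series at order $M$. For a state it also includes multiplication by $\sigma$ and return to the laboratory frame.

**Lemma 1.** There are formal series $\Psi=\sum_k\epsilon^k\Psi_k$, with $\Psi_k\in\mathcal P(\mathcal V)$, and $E=\sum_{k\ge2}\epsilon^kE_k$, with real coefficients, such that
$$(L-E)\Psi=0,\qquad\langle\Psi,\Psi\rangle=1,\qquad\Psi_0=\chi\phi_0,\qquad Q\Psi_1=Q\Psi_2=0 .$$
They are constant in $s$ near the ends. For small $\epsilon$, $H_0(s)$ has a simple ground state, with energy $\mathcal E(s)$ and projector $\Pi(s)$. For $M\ge5$, the remainder $\delta=(1-\Pi)\Psi^M$ satisfies, uniformly in $s$,
$$|\mathcal E-e_*-E^M|\le C_M\epsilon^{M+1},\qquad \|\delta\|+\|\nabla_X\delta\|+\|\partial_s\delta\|\le C_M\epsilon^{(M-5)/2}.\tag{4}$$

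The series is the standard static expansion [16–18]. We also need the bound on $\partial_s\delta$, so Appendix A gives a full proof.

## III. Counterdiabatic driving

We drive the system with $H_0+H_1$, where
$$H_1=U(X,t)+\frac1TB(X,s).\tag{5}$$
The potential $U$ is real. The Hermitian operator $B$ acts on the fast subsystem and depends on $X$ as a parameter, like the fast control of Ref. [15]. The system starts in the exact ground state of $H_0(0)$, and the fidelity is $F=\|\Pi(1)\psi(T)\|^2$.

Following the fast-forward construction [5–7], we choose real functions $\Phi(X,s)$ and $w(X,s)$ and set
$$U=\frac wT-\frac{m_S}{T^2}\Big(\partial_s\Phi+\frac12|\nabla_X\Phi|^2\Big).\tag{6}$$
For $\psi=\exp\big(im_S\Phi/T-iT\int_0^s\mathcal E\big)\tilde\psi$, direct substitution shows that $(i\partial_t-H_0-H_1)\psi$ equals the same phase factor times $\eta\rho$, where
$$\rho=(i\mathcal D-w-B)\tilde\psi-T(H_0-\mathcal E)\tilde\psi,\tag{7}$$
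$$\mathcal D=\partial_s+v\cdot\nabla_X+\tfrac12\nabla_X\cdot v,\qquad v=\nabla_X\Phi .$$
The terms of order $m_S/T^2$ have cancelled exactly.

Suppose that $\Phi$ vanishes at both ends, and that $\tilde\psi$ is there a ground state of norm at least $1/2$. Duhamel's formula, with $\eta\,dt=ds$, then gives
$$\sqrt{1-F}\le2\int_0^1\|\rho\|\,ds .\tag{8}$$
This requires $\tilde\psi$ to be $C^1$ in norm and continuous in the domain of $H_0$, as our trial states will be. The propagator exists by (A3), because our controls are bounded and strongly continuous in time. It remains to make $\rho$ small.

## IV. CBOD to all orders

### A. Construction of the controls

In the tube we take
$$\Phi=a'\cdot(X-a)+\epsilon^2\Theta(y,s),\qquad W^{-1}BW=|b\rangle\langle\phi_0|+|\phi_0\rangle\langle b| .\tag{9}$$
The functions $\Theta$ and $w$ are real polynomials in $y$, and $b$ is a polynomial with values in $Q\mathcal H_F$. The velocity is $v=a'+\epsilon\nabla_y\Theta$. In the comoving frame,
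$$\mathcal D=\partial_s+\nabla_y\Theta\cdot\nabla_y+\tfrac12\Delta_y\Theta+A_s+(a'+\epsilon\nabla_y\Theta)\cdot A,\tag{10}$$
with $\partial_s$ now taken at fixed $y$. The first term of $\Phi$ has cancelled the singular contribution $-\epsilon^{-1}a'\cdot\nabla_y$ from the motion of the well.

We allow a dressed trial state $\xi=\Psi+\eta\zeta$. The formal counterpart of Eq. (7) is
$$\mathcal R=(i\mathcal D-w-B)\xi-(L-E)\zeta .\tag{11}$$
We solve $\mathcal R=0$ in power series, graded by total degree in $(\epsilon,\eta)$, in two ways.

- **Protocol I** has $\zeta=0$. The fast control cancels the fast excitations, and $\eta$ does not appear in Eq. (11).
- **Protocol II** has $B=0$. The fast excitations are absorbed into $\zeta$, and only the slow potential $U$ is applied.

The dressing in Protocol II is a superadiabatic expansion [21]. Correcting a control order by order against such a dressing is familiar from few-level systems [22].

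Both protocols rest on conservation of the norm. By Lemma 1,
$$\eta\mathcal R=[i\eta\mathcal D-\eta w-\eta B-(L-E)]\xi .$$
The operators $L$, $w$ and $B$ are symmetric, and $\mathcal D-\partial_s$ is antisymmetric. For any choice of the unknowns, therefore,
$$\operatorname{Im}\langle\xi,\mathcal R\rangle=\tfrac12\partial_s\langle\xi,\xi\rangle .\tag{12}$$

We proceed by induction on the degree $k$. Suppose that the terms of $\Theta,w,b,\zeta$ of degree less than $k$ have been chosen so that

1. $\mathcal R$ has no terms of degree less than $k$;
2. $\langle\xi,\xi\rangle-1$ has no terms of degree $k$ or less.

Both conditions hold for $k=0$. Let $\chi G_k\in\mathcal P(\mathcal H_F)$ be the degree-$k$ part of $\mathcal R$, computed from these terms alone. The degree-$k$ part of Eq. (12) reads
$$\int\chi^2\operatorname{Im}\langle\phi_0,G_k\rangle\,dy=0 .\tag{13}$$
Now add the unknown terms of degree $k$. We have $\nabla\Theta_k\cdot\nabla\chi+\frac12\chi\Delta\Theta_k=-\chi\mathcal K\Theta_k$. The new terms thus leave lower degrees unchanged and replace $G_k$ by
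$$G_k-(i\mathcal K\Theta_k+w_k)\phi_0-b_k-\chi^{-1}L_0\zeta_k .\tag{14}$$
The component along $\phi_0$ vanishes if
$$\mathcal K\Theta_k=\operatorname{Im}\langle\phi_0,G_k\rangle,\qquad w_k=\operatorname{Re}\langle\phi_0,G_k\rangle .\tag{15}$$
The first equation is solvable by Eq. (13), and we fix $\Theta_k(0,s)=0$. The orthogonal component vanishes if
$$\text{I:}\quad b_k=QG_k,\qquad\qquad\text{II:}\quad\zeta_k=\chi\,(L_0^{-1}QG_k+n_k\phi_0).\tag{16}$$

The real quantity $n_k$ is independent of $y$ and drops out of Eq. (14). We use it to restore the second condition. In
$$\langle\xi,\xi\rangle-1=\eta\big(2\operatorname{Re}\langle\Psi,\zeta\rangle+\eta\langle\zeta,\zeta\rangle\big),$$
the degree-$k$ part of the bracket is $2n_k$ plus terms already fixed. We choose $n_k$ to cancel them. Since $\zeta_k\in\mathcal P(\mathcal V)$, the induction continues.

Near $s=0$ and $s=1$ we have $a'=0$, $A_s=0$ and $\partial_s\Psi=0$. The same induction shows that all of $\Theta_k,w_k,b_k,\zeta_k$ vanish there.

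The **order-$N$ protocol** keeps the terms of degree at most $N$. We multiply $\Phi$, $w$ and $B$ by a smooth cutoff supported in the tube and equal to one for $|X-a|\le r/2$. The control is then given by Eqs. (5) and (6).

The lowest orders have a simple meaning. Equation (15) gives $\mathcal K\Theta_0=\partial_s\ln\chi$, so that
$$\Theta_0=\tfrac12\,y\cdot\Lambda y,\qquad \Omega\Lambda+\Lambda\Omega=-\Omega' .\tag{17}$$
Since $Q\Psi_1=Q\Psi_2=0$, the $Q$ component of Eq. (11) in Protocol I gives $b=iQ(A_s+v\cdot A)\phi_0$ through order $\epsilon^2$. With $P_F=|\phi\rangle\langle\phi|$, this is
$$B=i[\partial_sP_F,P_F]+i\,v\cdot[\nabla_XP_F,P_F]+O(\epsilon^3)\tag{18}$$
at fixed $y$. The first term is the fast control of Ref. [15]. The second carries the fast state along with the slow flow. It is absent from Ref. [15], and it is of order one when the well moves. Couplings of this form are known from electron translation factors [23] and from the moving BOA [24].

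### B. Error bounds

**Theorem 1.** Assume (A1)–(A3) and fix $N\ge0$. There are constants $C_N$ and $\epsilon_N>0$, independent of $T$, such that for $\epsilon<\epsilon_N$ the order-$N$ protocols satisfy
$$\text{I:}\qquad 1-F\le C_N\Big(\frac{m_F}{m_S}\Big)^{(N+1)/2}\qquad\text{for all }T>0,\tag{19}$$
$$\text{II:}\qquad 1-F\le C_N\Big[\Big(\frac{m_F}{m_S}\Big)^{1/4}+\frac1T\Big]^{2N+2}\qquad\text{for all }T\ge1 .\tag{20}$$

*Proof.* Let $M\ge\max(N,5)$, to be fixed below, and take
$$\tilde\psi=\Pi\Psi^M+\eta\zeta^N=\Psi^M-\delta+\eta\zeta^N .$$
At both ends this is an exact ground state of norm at least $1/2$, so Eq. (8) applies.

The operator $H_0-\mathcal E$ annihilates $\Pi\Psi^M$. The factor $T$ in Eq. (7) therefore multiplies only $\eta\zeta^N$, and cancels. We obtain $\rho=\rho_1+\rho_2+\rho_3$, with
$$\begin{aligned}
\rho_1&=(i\mathcal D-w-B)(\Psi^M+\eta\zeta^N)-(H_0-e_*-E^M)\zeta^N,\\
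\rho_2&=-(i\mathcal D-w-B)\delta,\\
\rho_3&=(\mathcal E-e_*-E^M)\zeta^N .
\end{aligned}$$
Let $\lambda=\epsilon$ in Protocol I. Let $\lambda=\epsilon+\eta$ in Protocol II, where $\eta\le1$.

Consider $\rho_1$ in the comoving frame. Terms containing a derivative of $\sigma$ are supported in $|y|\ge r/(4\epsilon)$. They carry the factor $\chi$, so they are smaller than any power of $\epsilon$. In the remaining terms, expand the coefficients of Eqs. (2) and (10) by Taylor's formula. The terms of degree at most $N$ agree with those of $\mathcal R$, which vanish. By (A2), the remainder is bounded pointwise by $\lambda^{N+1}\chi$ times a fixed polynomial in $|y|$. Hence $\|\rho_1\|\le C\lambda^{N+1}$.

The controls are polynomials in $y$, cut off at $|y|\le r/\epsilon$. The quantities $v$, $\nabla_X\cdot v$, $w$ and $\|B\|$ are thus bounded by $C\epsilon^{-p}$, where $p$ depends on $N$ but not on $M$. Equation (4) gives
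$$\|\rho_2\|\le C\epsilon^{(M-5)/2-p},\qquad\|\rho_3\|\le C\epsilon^{M+1}.$$
Choosing $M\ge2(N+1+p)+5$ yields $\|\rho\|\le C\lambda^{N+1}$, uniformly in $s$ and $T$. Equation (8) completes the proof. ∎

Protocol I is accurate at every speed, from the sudden limit to the adiabatic one. For Protocol II, take $T=\epsilon^{-\alpha}$ with any fixed $0<\alpha<2$. The process then lasts a vanishing fraction of a slow period. Its error can still be made smaller than any prescribed power of the mass ratio, with no auxiliary control on the fast particles or on the coupling.

### C. Driving with a local potential

The operator $B$ is in general nonlocal in the fast coordinates. For nodeless systems it can be removed at every speed.

**Theorem 2.** Assume (A1) and (A3). Let $h=-\frac12\Delta_x+V(X,x,s)$, with $x$ on a flat torus and $V$ real, smooth and bounded below. Then Eq. (19) holds for all $T>0$ with $H_1$ a smooth real potential $U(X,x,t)$.

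*Proof.* Here (A2) holds, $\phi$ is strictly positive, and $W$ can be chosen real. By elliptic regularity, $W$ preserves smooth functions, and all coefficients in the recursion are smooth in $x$.

Set $B=0$ and $\zeta=0$, and add $\epsilon^4\vartheta(y,x,s)$ to $\Phi$. Equation (7) remains valid if we add $-m_S^2|\nabla_x\Phi|^2/(2T^2)$ to Eq. (6) and add the antisymmetric operator
$$W^{-1}\Big[\nabla_x\vartheta\cdot\nabla_x+\tfrac12\Delta_x\vartheta+\epsilon^2\big(\nabla_y\vartheta\cdot\nabla_y+\tfrac12\Delta_y\vartheta\big)\Big]W$$
to Eq. (10). Equations (12) and (13) are unchanged. The series $\Psi$ is real, so $G_k$ is purely imaginary and $w=0$.

We have $\nabla_x\vartheta\cdot\nabla_x\phi+\frac12\phi\Delta_x\vartheta=-(h-e)(\vartheta\phi)$. A term $\vartheta_k$ therefore contributes $-iL_0W^{-1}(\vartheta_k\phi)$ to Eq. (14), with $W$ and $\phi$ taken at $X=a$. It cancels $QG_k$ if
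$$\vartheta_k=-i\,\phi^{-1}WL_0^{-1}QG_k .$$
This is real and polynomial in $y$. It is smooth in $x$, because $\phi$ is bounded away from zero.

The proof of Theorem 1 now applies, with one further term in $\rho_2$ that contains $\nabla_x\delta$. It is controlled by $\frac12\|\nabla_x\delta\|^2\le\langle\delta,(H_0-e_*+C)\delta\rangle\le C\epsilon^{2M-2}$, which follows from Eq. (A.3). ∎

### D. Applicability

The implementation of either protocol has three steps.

1. Find the equilibrium path $a(s)$ and the clamped ground state along it.
2. Compute the Taylor coefficients of $e$ and $W$ at $X=a(s)$ by perturbation theory.
3. Run the static recursion of Appendix A and Eqs. (15) and (16) to the required order.

The only inverses needed are the clamped resolvent $L_0^{-1}Q$ and finite matrices representing $\mathcal K$. The coefficients depend on neither $\epsilon$ nor $T$, so the work at fixed $N$ does not grow as the gap closes.

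The two regimes of Theorem 1 reflect real restrictions on the controls. To state them, let $\phi_i$ and $\phi_f$ be the initial and final clamped ground states at equilibrium. Define
$$\gamma(s)^2=\tfrac12\operatorname{tr}(\Omega^{-1}g),\qquad g_{jk}=\operatorname{Re}\langle\partial_j\phi,(1-P_F)\partial_k\phi\rangle\big|_{X=a(s)},$$
where $g$ is the quantum metric of the fast state.

**Proposition.** Assume (A1)–(A3). Suppose that $h(X,s)=h(a(0),0)+u(X,s)+V_I(X,s)$, with $u$ scalar and $\|V_I\|\le J$. If $H_1$ acts on the slow subsystem alone, then
$$\arccos\sqrt F\ge\arccos|\langle\phi_i,\phi_f\rangle|-JT-C\epsilon .\tag{21}$$
If $H_1$ is a sum of terms that each act on one subsystem, then
$$\arccos\sqrt F\ge\epsilon\,|\gamma(1)-\gamma(0)|-JT-C\epsilon^2 .\tag{22}$$

*Proof.* By the Mandelstam–Tamm bound [25] in the interaction picture, deleting $V_I$ moves the final state by an angle of at most $JT$. Without $V_I$, the propagator is a product of a slow and a fast unitary.

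In the first case the fast unitary fixes $\phi_i$ up to a phase. The initial and target states are within $O(\epsilon)$ of $\chi\otimes\phi_i$ and $\chi\otimes\phi_f$, each with its own Gaussian. This gives Eq. (21).

In the second case the propagator preserves the angle to the set of product states. By Lemma 1, the ground state is
$$f\otimes\phi(a)+\epsilon\chi\,y\cdot(1-P_F)\nabla_X\phi(a)+O(\epsilon^2),\qquad f=\chi+O(\epsilon).$$
The second term has norm $\epsilon\gamma$. It is orthogonal to $\chi$ in the slow factor and to $\phi(a)$ in the fast factor. The angle to the product states is thus $\epsilon\gamma+O(\epsilon^2)$, and the triangle inequality gives Eq. (22). ∎

For such systems, when the fast state changes, no slow control can work for $T\ll1$. The time range of Protocol II is therefore optimal up to an arbitrarily small power of $\epsilon$. When $\gamma$ changes and $T\ll\epsilon$, separate controls cannot beat an infidelity of order $(m_F/m_S)^{1/2}$. The dependence of $B$ on $X$ in Protocol I is then necessary.

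## V. Coupled harmonic system

The test case of Ref. [15] is
$$h=\tfrac12p^2+\tfrac12\kappa_Fx^2-k_IXx+\tfrac12\kappa_SX^2,\qquad\kappa_S\kappa_F>k_I^2,$$
with positive $\kappa_S$ and $\kappa_F$. It satisfies (A1)–(A3), with $a=0$ and
$$\omega=\sqrt{\kappa_F},\qquad\nu=k_I/\kappa_F,\qquad\Omega^2=\kappa_S-k_I^2/\kappa_F,\qquad\phi\propto e^{-\omega(x-\nu X)^2/2}.$$
The surface $e$ is quadratic, the Berry connection vanishes, and the metric is independent of $X$. Equation (A.2) then gives $\Psi_1=\Psi_2=0$, so the exact ground state is $\chi\phi+O(\epsilon^3)$.

### A. Corrected protocol

Through order $N=2$, Protocol I has $w=0$ and $v=\Lambda X$, with $\Lambda=-\Omega'/(2\Omega)$. Near the well,
$$U=\frac{m_S}{2T^2}\Big(\frac{\Omega''}{2\Omega}-\frac{3\Omega'^2}{4\Omega^2}\Big)X^2,\tag{23}$$
which is the slow control of Ref. [15]. To the same order, the operator in Eq. (18) acts on $\phi$ as
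$$-\frac{\omega'}{4\omega}\{x-\nu X,p\}+(\nu'+\nu\Lambda)\,Xp .\tag{24}$$
The first term is the oscillator control of Ref. [15]. The second accounts for the change in $\nu$ and for the slow flow. Theorem 1 gives $1-F=O[(m_F/m_S)^{3/2}]$ at this order, for every $T$.

### B. Comparison with the original protocol

Consider a ramp in which only $k_I\ge0$ changes, and increases. The protocol of Ref. [15] then reduces to the slow dilation generator, or equivalently to Eq. (23). In the dilating frame the Hamiltonian is quadratic, with coefficients independent of $T$. Its propagator tends to the identity as $T\to0$.

In that limit the protocol dilates $X$ by $\beta=(\Omega_i/\Omega_f)^{1/2}$. The slow Gaussian acquires the correct variance, $\epsilon^2/(2\Omega_f)$. However, the fast state is centred at $\nu_iX/\beta$, whereas the target is centred at $\nu_fX$. The two fast states have overlap $\exp[-\omega(\nu_f-\nu_i/\beta)^2X^2/4]$. Averaging over $X$ gives
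$$\lim_{T\to0}(1-F)=\frac{\omega}{4\Omega_f}\Big(\nu_f-\frac{\nu_i}{\beta}\Big)^2\Big(\frac{m_F}{m_S}\Big)^{1/2}+O\Big(\frac{m_F}{m_S}\Big).\tag{25}$$
The coefficient is positive, since $\nu_f>\nu_i\ge0$ and $\beta>1$. The worst-case error of the original protocol is thus at least of order $(m_F/m_S)^{1/2}$. Protocol I beats this floor for every $N\ge1$.

## VI. Trapped charged particles

The second model of Ref. [15] is a light particle bound to a trapped heavy one,
$$h=-\tfrac12\Delta_x-\frac{Z(s)}{|x-X|}+\tfrac12k|X|^2,\qquad Z>0,$$
where we hold the spring constant $k$ fixed. Here $e=-Z^2/2+k|X|^2/2$ and the fast gap is $3Z^2/8$, so (A1) holds. Take $W$ to be the translation of $x$ by $X$, with $\mathcal V=H^2(\mathbb R^3)$. Then (A2) and (A3) follow from Hardy's inequality, and Theorem 1 applies.

More generally, consider electrons with spin and Fermi statistics, and distinguishable point nuclei, with exact Coulomb interactions. Let the ramp act through smooth external potentials with bounded derivatives, so that (A3) holds. Suppose that these potentials select one equilibrium geometry with a simple electronic ground state, as required by (A1).

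We verify (A2) by Hunziker's distortion [26], used for the static problem in Ref. [18]. Choose a smooth family of diffeomorphisms $\mathsf F_{X,s}$ of $\mathbb R^3$, equal to the identity outside a compact set, that carries the initial nuclear positions to those specified by $X$. Such a family is obtained by following the path $a(s)$ with a compactly supported flow, and then making small local displacements. Let $W$ be the induced unitary on electronic wave functions, and let $\mathcal V$ be the antisymmetric $H^2$ space.

The operators $W^{-1}\partial^\alpha W$ and the transformed kinetic energy are differential operators of order at most two with smooth bounded coefficients. Each electronic Coulomb term becomes
$$\frac1{|\mathsf F(x)-\mathsf F(z)|}=\frac1{|x-z|}\cdot\frac{|x-z|}{|\mathsf F(x)-\mathsf F(z)|},$$
where $z$ is another electronic coordinate or an initial nuclear position. The last factor and all its derivatives in $(X,s)$ are bounded. This is because $\mathsf F$ is bi-Lipschitz and its parameter derivatives are Lipschitz. Hardy's inequality then gives (A2), and both parts of Theorem 1 hold for such molecules.

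## VII. Conclusions

We have extended CBOD to a hierarchy of protocols with proven accuracy for the exact ground state. With a slow potential and a fast control, the infidelity is bounded by any chosen power of the mass ratio, uniformly in the duration. With the slow potential alone, the same accuracy is reached in times only slightly longer than the fast time scale. For nodeless fast systems on a torus, a local potential suffices at every speed. All the controls are computed from the clamped problem along one path.

The results concern the ground state of a single well with a nondegenerate fast level. The expansions are asymptotic, and we have not estimated how $C_N$ grows with $N$ or with the number of particles. As in other STA, the required fields grow without bound as $T\to0$. Optimal truncation of the hierarchy, excited vibrational states and degenerate fast levels remain open.

## Appendix A: Proof of Lemma 1

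### 1. Formal series

Set $\Psi_0=\chi\phi_0$ and $E_0=E_1=0$. The $P$ component of $(L-E)\Psi=0$ then holds at orders zero, one and two. For $k\ge1$, the $Q$ component at order $k$ and the $P$ component at order $k+2$ are
$$Q\Psi_k=-L_0^{-1}Q\sum_{j=1}^k(L_j-E_j)\Psi_{k-j},\tag{A.1}$$
$$(H_{\rm osc}-E_2)P\Psi_k=-P\sum_{j=3}^{k+2}(L_j-E_j)\Psi_{k+2-j}.\tag{A.2}$$
The right-hand sides involve only $\Psi_0,\dots,\Psi_{k-1}$. The solvability condition for Eq. (A.2) fixes $E_{k+2}$, and Eq. (3) then gives $\Psi_k\in\mathcal P(\mathcal V)$.

Since $L_1$ and $L_2$ commute with $P$, we have $Q\Psi_1=Q\Psi_2=0$. The identity $E\langle\Psi,\Psi\rangle=\langle\Psi,L\Psi\rangle$ shows that $E$ is real. Finally, divide $\Psi$ by the formal series $\langle\Psi,\Psi\rangle^{1/2}$. Every step is local in $s$, so the result is constant near the ends.

Taylor's formula and the decay of $\chi$ give
$$\|\Psi^M\|=1+O(\epsilon^{M+1}),\qquad\|u_M\|\le C\epsilon^{M+1},\qquad u_M=(H_0-e_*-E^M)\Psi^M .$$

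### 2. Spectral gap

We use the localization method of Ref. [27] for $Y=\epsilon^{-2}(H_0-e_*)$, written in the variable $y$. Let $\ell=\epsilon^{-1/5}$. Choose a smooth partition $j_0^2+j_1^2=1$, with $j_0=1$ for $|y|\le\ell$ and $j_0=0$ for $|y|\ge2\ell$. The localization error is $O(\ell^{-2})$. On the support of $j_1$, (A1) gives $Y\ge c\ell^2$.

Write $j_0\psi=f\phi+\psi_\perp$, with $\psi_\perp$ orthogonal to $\phi$ at each $X$. Since $\nabla_X\phi$ is bounded,
$$\|\nabla_yf\|\le\|\nabla_y(j_0\psi)\|+C\epsilon\|\psi\| .$$
It follows that $\|\nabla_y(j_0\psi)\|^2\ge(1-\epsilon)\|\nabla_yf\|^2-C\epsilon\|\psi\|^2$. On the support of $j_0$, the harmonic approximation to $\epsilon^{-2}(e-e_*)$ has error $O(\epsilon\ell^3)=O(\epsilon^{2/5})$. Altogether,
$$\langle\psi,Y\psi\rangle\ge(1-\epsilon)\langle f,H_{\rm osc}f\rangle+\Delta_F\epsilon^{-2}\|\psi_\perp\|^2+c\ell^2\|j_1\psi\|^2-C\epsilon^{2/5}\|\psi\|^2 .$$

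Let $\omega_0>0$ be the smallest eigenvalue of $\Omega(s)$ along the path. Under the single linear condition $\langle\chi,f\rangle=0$, the right-hand side is at least $(E_2+\omega_0-o(1))\|\psi\|^2$. By the min-max principle, the spectrum of $Y$ below $E_2+\omega_0/2$ consists of at most one simple eigenvalue.

The bound on $u_M$ shows that this eigenvalue exists, and gives the first estimate in Eq. (4). The gap of $H_0$ is therefore at least $c\epsilon^2$, uniformly in $s$.

### 3. Remainder

We have $(H_0-e_*-E^M)\delta=(1-\Pi)u_M$. The gap gives
$$\|\delta\|\le C\epsilon^{M-1},\qquad\langle\delta,(H_0-e_*)\delta\rangle=\langle\delta,u_M\rangle+E^M\|\delta\|^2\le C\epsilon^{2M}.\tag{A.3}$$
Since $h\ge e_*$, it follows that $\|\nabla_X\delta\|\le C\epsilon^{M-2}$.

Write $\Pi$ as a resolvent integral over a circle about $\mathcal E$, with radius a small multiple of $\epsilon^2$. Let $S=H_0-e_*+1$. On this circle,
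$$\|S^{1/2}(H_0-z)^{-1}S^{1/2}\|\le C\epsilon^{-2}.$$
Differentiating under the integral and using (A3) gives $\|\partial_s^j\Pi\|\le C\epsilon^{-2j}$ for $j=1,2$. By (A2), $\|\partial_s^j\Psi^M\|\le C\epsilon^{-j}$. Hence $\|\partial_s^2\delta\|\le C\epsilon^{-4}$.

The interpolation inequality on $[0,1]$,
$$\sup\|\partial_s\delta\|\le C\Big[\sup\|\delta\|+\big(\sup\|\delta\|\,\sup\|\partial_s^2\delta\|\big)^{1/2}\Big],$$
now gives $\|\partial_s\delta\|\le C\epsilon^{(M-5)/2}$. This proves Eq. (4). ∎
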